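\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gro}{\mathcal{M}_k^{\widehat{\mu}}}
\newcommand{\Spec}{\mathrm{Spec}\,}
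\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\sss}{\par\vspace{5pt}\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }

\begin{document}
\title[Calabi-Yau threefolds with curves of singularities]{Motivic zeta functions of Calabi-Yau threefolds acquiring curves of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Monodromy Property of Halle and Nicaise for degenerations of Calabi-Yau threefolds whose limit has compound $A$ singularities, isolated or not, provided that the singular locus contains no rational curve. No condition is imposed on the smoothing. We also remove the hypothesis of Galois equivariance from their theorem for threefolds with $h^{0,1}=0$ that acquire a smooth projective model after base change. In both cases the poles of the motivic zeta function are, up to sign, exponents of the Picard-Fuchs equation.
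\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Calabi-Yau variety over $K=\C(\!(t)\!)$, that is, a geometrically connected, smooth and proper $K$-scheme that carries a volume form $\omega$. Its motivic zeta function $Z_{X,\omega}(T)$ collects the motivic integrals of $\omega$ over the finite extensions of $K$. Halle and Nicaise asked whether $X$ always has the \emph{Monodromy Property}: for every pole $s$ of $Z_{X,\omega}(T)$, the number $\exp(2\pi i s)$ should be a monodromy eigenvalue on the cohomology of $X$. The main theorem of \cite{HN} gives a positive answer when $X$ has a Galois equivariant Kulikov model over a finite extension of $K$. In that case there is only one pole.

Further cases are known for surfaces: triple-point free degenerations of K3 surfaces \cite{Ja,Lu} and Kummer surfaces \cite{Ov}. Pagano treated Hilbert schemes of points on surfaces \cite{Pa}. Lunardon and Nicaise proved birational invariance after a localization of the coefficient ring, and verified the property for Lefschetz degenerations and for a family of threefolds constructed by Cynk and van Straten \cite{LN}.

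In this article we consider threefolds, and we allow the special fiber of the Kulikov model to have compound Du Val singularities, including curves of them. Our main result, Theorem \ref{thm:main}, applies when each connected component of the singular locus is of one of two kinds. The first kind consists of $cA$ singularities, smoothed in an arbitrary way; here we must exclude rational curves, unless they contain two base points of the smoothing. The second kind is a curve of singularities of any Dynkin type along which the family is equisingular. The conclusion is that the poles of $Z_{X,\omega}(T)$ are, up to sign, exponents of the Picard-Fuchs equation of $\omega$. This is the analog of the strong monodromy conjecture. It implies the Monodromy Property with eigenvalues on $H^3$, in the equivariant Grothendieck ring of \cite{HN} and without further localization.

Two consequences involve no hypothesis of equivariance. If a polarized threefold has a limit with $cA$ singularities and no rational curve in its singular locus, then it has the Monodromy Property (Corollary \ref{cor:polarized}). And so does every Calabi-Yau threefold with $h^{0,1}=0$ that has a smooth projective model after some base change (Corollary \ref{cor:good}). Such a threefold need not have an equivariant Kulikov model, and its zeta function can have several poles (Example \ref{ex:good}).

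Let us indicate the ideas of the proof. Near a $cA$ point, the threefold is fibered in conics over a bidisc. We pass to a minimal model of the bidisc together with the discriminant curve. Each compact component of this model carries a $2$-form. We show that if this form is exact in a suitable logarithmic complex, then a torus action on the component rescales it, and that such actions cancel the candidate pole. If the candidate does not come from an exponent, the Picard-Fuchs equation provides a primitive of $\omega$. The main difficulty is that this primitive may have a pole in $t$. A vanishing theorem shows that its polar part is determined at the generic points of the singular curves, and it cannot be controlled locally. We control it globally: the quotient of its periods by those of $\omega$ is a holomorphic multivalued vector field on a cover of the singular curve.

Deducing the monodromy conjecture from the non-vanishing of residue classes goes back to Loeser's work on plane curves \cite{Lo}; for the corresponding cancellation problem on surfaces, see \cite{Ve}. Budur, Shi and Zuo recently obtained non-zero residue classes, and roots of Bernstein-Sato polynomials, from a vanishing theorem on log canonical models \cite{BSZ}. Proposition \ref{prop:exact} is a variant of this idea for surfaces that are only minimal. Curves of Du Val singularities on threefolds and the associated $1$-forms were studied in \cite{Wi,Sz,DDP}, and Corollary \ref{cor:good} relies on Wilson's theorem on the K\"ahler cone \cite{Wi}.

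We do not prove the Monodromy Property for all Calabi-Yau threefolds. General rational curves of singularities, $cD$ and $cE$ points that are not equisingular, and worse singularities remain outside the scope of the method.

The paper is organized as follows. Section \ref{sec:zeta} contains preliminaries. Section \ref{sec:equi} deals with equisingular curves and potential good reduction, and Section \ref{sec:cA} with the local theory of $cA$ points. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:examples} gives examples.

\section{Motivic zeta functions}\label{sec:zeta}

\subsection{Preliminaries}
\sss We set $k=\C$, $R=k[\![t]\!]$, $R(e)=k[\![t^{1/e}]\!]$ and $K(e)=\mathrm{Frac}\,R(e)$. We write $\varpi=t^{1/e}$ for the value of $e$ in use, and we freely replace $e$ by a multiple. The valuation $v$ on $K^a=\bigcup K(e)$ satisfies $v(t)=1$, and $\sigma$ is the canonical topological generator of $\mathrm{Gal}(K^a/K)=\widehat{\mu}$. Throughout, $X$ is a Calabi-Yau variety of dimension three, $\omega$ is a volume form on $X$, and $X(e)=X\times_K K(e)$.

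\sss Let $\gro$ be the equivariant Grothendieck ring, localized at $\LL$, of \cite[\S2.2]{HN}. The motivic zeta function is
$$Z_{X,\omega}(T)=\sum_{m>0}\Big(\int_{X(m)}|\omega|\Big)T^m\in\gro[\![T]\!].$$
The integral is the sum of the terms $[C]\LL^{-\mathrm{ord}_C\omega}$, where $C$ runs over the components of the special fiber of an equivariant weak N\'eron model. This model may be a formal scheme or an algebraic space; see \cite{Ha} and \cite[\S7]{HN}. In particular, the integral is additive with respect to Galois stable partitions into analytic domains. The \emph{contribution} of a stable locally closed subset of the special fiber of a model is the series obtained by integrating over the points that specialize to it.

\sss For a finite set $I\subset\Q$ we put
$$\mathcal{R}_I=\gro\left[T,\frac{1}{1-\LL^{-a}T^b}\right]_{(a,b)\in\Z\times\Z_{>0},\ a/b\in I}.$$
The Monodromy Property \cite[2.3.5]{HN} states that $Z_{X,\omega}(T)\in\mathcal{R}_I$ for some $I$ such that $\exp(-2\pi is)$ is an eigenvalue of $\sigma$ on $H^*(X\times_KK^a,\Q)$ for all $s\in I$. We call $a/b$ the \emph{slope} of the factor $1-\LL^{-a}T^b$. A series is \emph{regular at $s$} if some product of factors of slope different from $s$ multiplies it into a polynomial. In the terminology of \cite{HN}, this means that $-s$ is not a pole.

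\begin{lemma}\label{lem:algebra}
Let $I\subset \Q$ be finite and non-empty. A series that is regular at every $s\notin I$ lies in $\mathcal{R}_I$.
\end{lemma}
\begin{proof}
Consider the ideal of the elements of $\Z[\LL^{\pm1},T]$ that multiply the series into a polynomial, and a minimal prime $\mathfrak{p}$ over it. Then $\mathfrak{p}$ contains a factor. If its slope is not in $I$, then $\mathfrak{p}$ also contains a factor of another slope. In that case $\LL$ and $T$ are roots of unity modulo $\mathfrak{p}$, so that $\mathfrak{p}$ contains factors of every slope. Thus each minimal prime contains a factor with slope in $I$, and a power of the product of these factors lies in the ideal.
\end{proof}

\subsection{Exponents}
\sss Let $\theta=t\partial_t$ act on $H^3_{\mathrm{dR}}(X/K)$ through the Gauss-Manin connection. This connection is regular singular, so the monic operator of minimal order that kills $[\omega]$ can be written as $\sum_j\theta^jc_j$ with $c_j\in R$. The \emph{exponents} of $\omega$ are the roots of the indicial polynomial $b(\theta)=\sum_jc_j(0)\theta^j$. We put $s_0=\min(\omega)-1$, where $\min(\omega)$ is the minimal weight of \cite[\S3.1]{HN}.

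\begin{prop}\label{prop:exponents}
Every exponent $s$ is rational, and $\exp(-2\pi is)$ is an eigenvalue of $\sigma$ on $H^3(X\times_KK^a,\Q)$. The number $s_0$ is an exponent.
\end{prop}
\begin{proof}
Logarithmic de Rham cohomology provides a lattice $\Lambda$ in $H^3_{\mathrm{dR}}(X(e))$, stable under $\theta$ and the Galois group, such that $\theta$ is nilpotent on $\Lambda/\varpi\Lambda$. This quotient is $H^3(X\times_KK^a,\C)$, and the Galois action on it is the semisimple part of the monodromy. Moreover, $t^{-s_0}\omega$ lies in $\Lambda\setminus\varpi\Lambda$; see \cite[\S3.3]{HN}. The last fact gives $b(s_0)=0$. Modulo $\Z$, every exponent is an eigenvalue of the residue of $\theta$ on the $R$-lattice of Galois invariants in $\Lambda$. This gives the first assertion, since the set of monodromy eigenvalues is closed under inversion.
\end{proof}

\sss\label{sss:theta} We will need the action of $\theta$ on cochains. Let $\cK$ be the relative logarithmic de Rham complex of a sheaf with an integrable logarithmic connection over $k$, and let $\cK_{\mathrm{abs}}$ be its de Rham complex over $k$. All differentials are continuous. View $\theta$ as a variable, and give $\cK_{\mathrm{abs}}[\theta]$ the differential $d-\theta\,\dlog t\wedge$. Multiplication by $\dlog t$ is a quasi-isomorphism $\cK\to\cK_{\mathrm{abs}}[\theta][1]$, under which $\theta$ corresponds to the Gauss-Manin operator. We denote by $\cK_{(s)}$ the localization of the target at the prime $(\theta-s)$ of $\C[\theta]$. This construction is exact and functorial.

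Suppose that the sheaf is a line bundle on one component of the special fiber, on which the residue of the connection is $\nu\,\dlog t$. Then $\cK_{(s)}$ is acyclic for $s\neq\nu$. For $s=\nu$, taking the coefficient of $\dlog t$ and setting $\theta=\nu$ is a quasi-isomorphism $\cK_{(\nu)}\to\cK$.

If $s$ is not an exponent, then $b(\theta)$ is invertible after localization. Hence, on any affine open subscheme of $X$, the complex $\Omega^\bullet_{(s)}$ has a section $\eta$ with
\begin{equation}\label{eq:primitive}
d\eta\equiv\omega\pmod{t\,R[\theta,b(\theta)^{-1}]\,\omega}.
\end{equation}

\subsection{Charts and cells}
\sss A \emph{chart of weight $a$} is a smooth formal scheme, or formal algebraic space, formally of finite type over $R(e)$, whose generic fiber is an analytic domain in $X(e)$ and on which $t^{-a}\omega$ generates the canonical bundle. Suppose that it is Galois stable. Let $M$ be its reduction and $g$ the automorphism induced by $\sigma$. Then the integral over its $K(m)$-points equals
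\begin{equation}\label{eq:chart}
\sum_F[F]\,\LL^{-ma+\sum_i(1-\kappa_i)}.
\end{equation}
Here $F$ runs over the components of the fixed locus of $g^m$ on $M$, and the numbers $\kappa_i\in(0,1)$ describe the non-trivial eigenvalues $\exp(2\pi i\kappa_i)$ of $g^m$ on the tangent space of the chart along $F$. Indeed, the Galois fixed locus in the Weil restriction to $R(m)$ is a smooth model for these points \cite{Ed}. It is obtained from eigencoordinates by substitutions $u_i=t^{\kappa_i/m}u_i'$, and its reduction is a tower of affine bundles over the fixed locus. If a chart has stabilizer $\langle\sigma^l\rangle$ and disjoint conjugates, we apply \eqref{eq:chart} over $K(l)$ and induce the action to $\widehat{\mu}$.

\sss A \emph{cell} is a family of disjoint charts, indexed by the rational points $p$ of a relatively open rational polytope $\Gamma$ in the cocharacter space of a torus, with the following properties. The weight is an affine function $a(p)$. All the charts have the same stabilizer and the same special fiber, on which the torus acts with finite stabilizers. The generator of the stabilizer acts as $g\circ\exp(2\pi ip)$, for a fixed automorphism $g$ of finite order that commutes with the torus.

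\begin{lemma}\label{lem:cell}
In a Galois stable partition, the contribution of the orbit of a cell is regular at $s$ if no vertex of $\Gamma$ has weight $s$.
\end{lemma}
\begin{proof}
We may assume that the cell is Galois stable. Each $F$ in \eqref{eq:chart} is piecewise a torsor under a quotient of the torus. Since linear actions are trivial in $\gro$, its class does not change if we compose the action with an element of the torus. So the chart at $p$ contributes $c(m,mp)\LL^{-ma(p)}T^m$ in degree $m$, where $c$ is supported on a lattice and periodic under a sublattice of finite index. The sum of these terms over the open cone on $\Gamma$ is a rational series, with one factor in the denominator for each extremal ray.
\end{proof}

\sss\label{sss:skeleton} Let $\cS$ be normal and flat over $R(e)$, with Galois action and reduced special fiber, and let $D=\cS_k+H$ with $H$ horizontal. We call $(\cS,D)$ an \emph{orbifold snc pair} if two conditions hold. First, it is \'etale locally the quotient of an snc pair by a finite group that preserves each branch and acts freely off the special fiber. Second, the components of $D$ are normal, and distinct conjugate components are disjoint. We then work on the associated regular Deligne-Mumford stack.

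Let $O$ be a connected open stratum in $\cS_k$, lying on the components $D_i$, $i\in J$, with local equations $x_i$. Put
$$\Gamma_O=\Big\{p\in\Q_{>0}^J\ \Big|\ \sum_{D_i\text{ vertical}}p_i=1/e\Big\}.$$
These polyhedra form the \emph{skeleton}. The points that specialize to $O$ and satisfy $v(x_i)=p_i$ are the points of the smooth model defined by $x_i=t^{p_i}u_i$. Its special fiber $M_O$ is the torus torsor over $O$ of non-zero normal vectors $(u_i)$ whose vertical entries have product $1$. It has no stabilizers, since a fixed locus in a smooth model is smooth and would meet the generic fiber. The element $\sigma^l$ of the stabilizer acts through a fixed automorphism followed by $\exp(2\pi ilp)$. Thus, for a form whose divisor is supported on $D$, the bounded open polytopes in $\Gamma_O$ are cells. This remains true if we restrict to a stable closed subset of $O$.

\section{Equisingular curves}\label{sec:equi}

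\subsection{Definitions}
\begin{definition}
A \emph{cDV model} of $X$ is a proper flat algebraic space $\cY$ over some $R(d)$, with generic fiber $X(d)$, to which the Galois action extends, together with a stable closed subset $\Sigma\subset\cY_k$, such that:
\begin{enumerate}
\item off $\Sigma$, the space $\cY$ is regular, $\cY_k$ has normal crossings, and $\omega_{\cY/R(d)}(\cY_{k,\mathrm{red}}-\cY_k)$ is trivial;
\item $\Sigma$ has a quasi-projective neighbourhood in which $\cY_k$ is normal, has compound Du Val singularities, and has singular locus $\Sigma$.
\end{enumerate}
\end{definition}

\sss For $\Sigma=\emptyset$ this is an equivariant Kulikov model in the sense of \cite{HN}. By inversion of adjunction, $(\cY,\cY_{k,\mathrm{red}})$ is log canonical, so that $t^{-s_0}\omega$ generates the trivial line bundle in (1). \emph{In all arguments about $\cY$ we replace $\omega$ by $t^{-s_0}\omega$.} This subtracts $s_0$ from all weights, slopes and exponents.

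\sss Let $y\in\Sigma$, and let $w$ be a function vanishing at $y$ whose zero locus in $\cY_k$ has a Du Val singularity there, with root system $\Phi$. We use the following facts \cite{Sl,KaMo}. The base of the semi-universal deformation of this singularity is the quotient $\mathfrak{h}/W$ of the Cartan algebra by the Weyl group. The deformation is graded in such a way that the roots and the relative volume form have degree $1$. The singularities of a fiber correspond to the irreducible factors of the system of roots that vanish there. Over $\mathfrak{h}$ there is a simultaneous resolution for each Weyl chamber, and the curve attached to a simple root $\delta$ deforms exactly over $\delta=0$.

We say that $\cY$ is \emph{equisingular at $y$} if, for some such $w$, the discriminant pulls back to a unit times a power of $t$ in $R(d)[\![w]\!]$. After base change, each root $\delta$ is then a unit times $t^{\rho_\delta}$, with $\rho_\delta>0$. So $\Sigma$ is a smooth curve at $y$, and $\cY$ has local simultaneous resolutions. Any other function that is \'etale on $\Sigma$ at $y$ is smooth on these resolutions, and can be used in place of $w$. Since $X$ is smooth, $\cY$ is equisingular at all but finitely many points of $\Sigma$.

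\sss\label{sss:rootform} The roots form a local system on the equisingular locus. Given $\delta$, choose a local resolution on which $\delta$ is simple, and let $E_\delta$ be the corresponding ruled surface. It extends uniquely modulo $t^{\rho_\delta}$, and no further. Its normal bundle is identified with $\omega_{E_\delta}$ by $\omega$. The obstruction to extending it is therefore a nowhere vanishing section $\varphi_\delta$ of the first direct image of $\omega_{E_\delta}$, which is $\Omega^1_\Sigma$. This description shows that $\rho_\delta$ and $\varphi_\delta$ do not depend on $w$. We call them the \emph{root weight} and the \emph{root form}. In type $A$, if
\begin{equation}\label{eq:typeA}
x_1x_2=\prod_i(z-z_i),\qquad\omega=u\,\dlog x_1\wedge dz\wedge dw,
\end{equation}
then the roots are the differences $z_i-z_j$. Up to sign, $\varphi_{ij}$ is the leading coefficient in $t$ of $u\,(z_i-z_j)\,dw$ along $\Sigma$.

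\subsection{Poles and periods}
\begin{prop}\label{prop:equipoles}
The contribution of a stable locally closed set $W\subset\Sigma$ of equisingular points is regular at every $s\neq0$ that is not a root weight along $W$.
\end{prop}
\begin{proof}
By Noetherian induction, and after passing to a stabilizer, we may assume that $W$ is a point or a sufficiently small affine curve. We choose $w$ semi-invariant in the first case and invariant in the second. The automorphisms of a Du Val singularity that are trivial on its associated graded ring form a pro-unipotent group. Hence the transversal singularity is equivariantly isomorphic over $W$ to a cone. The completion of $\cY$ along $W$ is then pulled back equivariantly from the graded semi-universal deformation
$$F_0(x_1,x_2,x_3)+\sum_ja_jG_j(x_1,x_2,x_3)=0.$$

Let $\rho$ be the smallest root weight. Each $a_j$ is a homogeneous polynomial in the roots, so it is divisible by $t^{\rho\deg a_j}$. We partition the points according to $r=\min_iv(x_i)/\deg x_i$. For $0<r<\rho$, the substitution $x_i=t^{r\deg x_i}u_i$ gives a chart of weight $r$ whose reduction is the punctured cone over $W$. These charts form a cell with vertices of weights $0$ and $\rho$.

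The same substitution with $r=\rho$ gives a model for the points with $r\geq\rho$. Its smooth locus is a chart of weight $\rho$. At its singular points it is equisingular of smaller rank, with roots $\delta/t^\rho$, up to units, for the $\delta$ with $\rho_\delta>\rho$. We conclude by Lemma \ref{lem:cell} and induction on the rank.
\end{proof}

\begin{prop}\label{prop:equiperiods}
If $\cY$ is equisingular at every point of a connected component of $\Sigma$, then the root weights along this component are exponents.
\end{prop}
\begin{proof}
Pass to a finite \'etale cover $C$ of the component that trivializes the roots, and to the corresponding cover of the formal neighbourhood. The local resolutions for a chamber in which $\delta$ is simple glue together. They contain a projective ruled surface $E_\delta\to C$. The de Rham cohomology of the completion along $E_\delta$ is $H^*(E_\delta,\C)\otimes R(e)$, with the constant connection. We compute the image of $[\omega]$ modulo $\varpi t^{\rho_\delta}$.

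The surface $E_\delta$ is unobstructed, so to this order we can lift it abstractly, and we can lift its embedding locally. The local pullbacks of $\omega$ vanish for dimension reasons. Two local embeddings differ by $t^{\rho_\delta}$ times a vector field $\xi_{ij}$. Thus the image of $[\omega]$ is $t^{\rho_\delta}$ times the class of the cocycle $(\iota_{\xi_{ij}}\omega)$. In $H^1(E_\delta,\omega_{E_\delta})=H^0(C,\Omega^1_C)$ this cocycle represents $\varphi_\delta\neq0$. By Hodge theory it is non-zero in $H^3(E_\delta,\C)$. So the Picard-Fuchs equation has a power series solution of valuation $\rho_\delta$.
\end{proof}

\subsection{Potential good reduction}
\begin{lemma}\label{lem:polarized}
Let $\cY$ be a flat projective $R(d)$-model of $X(d)$ whose special fiber is normal with compound Du Val singularities. Assume that $\cY$ has an ample line bundle whose restriction to $X(d)$ is defined over $K$. Then $\cY$ is a cDV model.
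\end{lemma}
\begin{proof}
The canonical bundle is trivial because $\cY_k$ is irreducible and principal. The pair $(\cY,\cY_k)$ is plt by inversion of adjunction \cite[5.50]{KM}, so $\cY_k$ is the only divisor of minimal weight. Hence the Galois group acts by isomorphisms in codimension one. They preserve the ample line bundle, so they are isomorphisms.
\end{proof}

\sss\label{sss:wilson} We will use the following theorem of Wilson \cite{Wi}. Consider a primitive birational contraction of a smooth projective complex Calabi-Yau threefold with $h^{0,1}=0$. Then the induced contraction is non-trivial on every small deformation, unless the exceptional locus is \emph{quasi-ruled over an elliptic curve}. This means that it is a conic bundle over a smooth elliptic curve, whose fibers are either all smooth or all pairs of distinct lines.

\begin{prop}\label{prop:contraction}
Let $\cW$ be a smooth projective $R(d)$-model of $X(d)$, and assume that $h^{0,1}(X)=0$. Let $g\colon\cW\to\cW'$ be a morphism to a normal projective model that is an isomorphism on generic fibers. Then $\cW'$ is equisingular at each singular point of $\cW'_k$, and $g$ is a simultaneous resolution there.
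\end{prop}
\begin{proof}
We have $R^ig_*\cO=0$ for $i>0$, so $\cW'_k$ is normal, with canonical singularities. The nearby cycles of $\cW'$ are $Rg_*\Q_\ell$, and they vanish in degrees above $3$ by Artin vanishing. Thus the fibers of $g$ have dimension at most one.

Since $h^{0,2}=0$, every line bundle on $\cW_k$ extends to $\cW$. So each of the finitely many extremal rays of $g$ defines a primitive contraction of $\cW_k$ that becomes trivial on the generic fiber. By \eqref{sss:wilson}, its exceptional locus $E_i$ is quasi-ruled over an elliptic curve. At the generic point of the curve $g(E_i)$, the threefold $\cW'_k$ has a Du Val singularity. The intersection matrices of these singularities are negative definite, so some effective combination of the $E_i$ is negative on every extremal ray. It follows that $E=\bigcup E_i$ is the whole exceptional locus.

For the surface that corresponds to the central vertex or edge of a Dynkin diagram, the base of the conic bundle is the normalization of its image curve. So this normalization is elliptic. Each line in $E$ moves in a family that is also parametrized by an elliptic curve, which is therefore \'etale over that normalization. Near a fiber of $g$, each sheet of $E$ has constant intersection number with the lines in each other sheet. Hence $E$ is there a locally trivial family of Dynkin configurations over a smooth curve.

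We have $R^1g_*\cO_{\cW_k}(-E)=0$. To see this, pass from $E$ to the family of fundamental cycles by adding one sheet at a time, as for rational surface singularities. Each successive quotient has degree $-1$ on the lines, and for the fundamental cycle we have Kawamata-Viehweg vanishing. Therefore a parameter on the base curve of $E$ lifts to a function $w$ on $\cW'$. This function is smooth on $\cW$ along the fiber, so $g$ is a simultaneous resolution over $R(d)[\![w]\!]$. The roots vanish only on the special fiber, since $g$ is an isomorphism on the generic fiber.
\end{proof}

\begin{theorem}\label{thm:good}
Assume that $h^{0,1}(X)=0$ and that $X(d)$ has a smooth projective model for some $d$. Then $X$ has a cDV model that is equisingular at every point of $\Sigma$.
\end{theorem}
\begin{proof}
Choose an ample line bundle on $X$, and extend its pullback to a line bundle $\cL$ on the smooth model. Run the minimal model program with scaling for a small multiple of an effective divisor in $|n\cL|$, $n\gg0$; see \cite{LM} for this program over $R(d)$. Every contraction is an isomorphism on the generic fiber, so Proposition \ref{prop:contraction} applies to it. Locally, the flop is the simultaneous resolution for the opposite Weyl chamber, so it is again smooth. We arrive at a smooth model on which $\cL$ is nef, hence semi-ample. Now apply Proposition \ref{prop:contraction} and Lemma \ref{lem:polarized} to the contraction defined by $\cL$.
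\end{proof}

\section{Compound $A$ singularities}\label{sec:cA}

\subsection{A minimal model of the discriminant}
\sss\label{sss:split} Let $y$ be a $cA$ point of $\Sigma$; equivalently, the quadratic part of a local equation of $\cY_k$ has rank at least $2$. The stabilizer of $y$ is cyclic, and we can choose the equation of $\cY$ semi-invariant. The non-degenerate part of the quadratic form is an orthogonal sum of stable lines and stable hyperbolic planes, so it contains a stable non-degenerate plane. By the equivariant Morse lemma,
$$\widehat{\cO}_{\cY,y}\cong R(d)[\![x_1,x_2,z,w]\!]/(q(x_1,x_2)-P(z,w)),$$
with a linear action on the coordinates and with $q$ a non-degenerate quadratic form over $k$. The series $P$ is non-zero on the special fiber, where it may have multiple factors.

Put $\cB=\Spec R(e)[\![z,w]\!]$ and $\Delta=\{P=0\}$. Since $X$ is smooth, the ideal $(P,P_z,P_w)$ contains a power of $t$. By Newton's method, the pair $(\cB,\Delta)$ with its action is determined by its reduction modulo a high power of $t$. This reduction is algebraic, because $P$ is the restriction of the equation of $\cY$ to a critical locus. So we may assume that $(\cB,\Delta)$ is the completion of a pair of finite type over $k$.

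At the generic point of a branch of $\Delta_k$, the pair is a disc with finitely many marked points. After base change it has a stable model, whose exceptional components correspond to the discs spanned by two marked points.

\begin{prop}\label{prop:model}
For suitable $e$ there is an equivariant projective birational morphism $h\colon\cS\to\cB$, equal to the stable model off the closed point, with the following property. If $H$ is the strict transform of $\Delta$ and $D=\cS_k+H$, then $(\cS,D)$ is an orbifold snc pair and $A=K_{\cS}+D$ is $h$-nef.
\end{prop}
\begin{proof}
The stable model is toroidal, and components that meet are ordered by the inclusion of discs. Extend it to an equivariant projective modification of $\cB$, and make this toroidal by canonical resolution outside the toroidal locus \cite{Wl}. Subdivide barycentrically the cones whose strata lie over the closed point. Then all cones are simplicial, and conjugate components are disjoint. Now run the equivariant minimal model program for this log canonical threefold pair over $\cB$ \cite{Pr}. It changes nothing off the closed point, and it is an isomorphism at the generic point of every log canonical center of the output. Intersections of components of $D$ are unions of such centers. So conjugate components remain disjoint, and every component is $\Q$-Cartier.

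At a zero-dimensional center the pair is unchanged. At any other point of two components, take a cover, \'etale in codimension one, on which both are Cartier. Their intersection on the cover is Cohen-Macaulay and generically reduced, and it is normal as a minimal log canonical center. So it is a regular complete intersection curve, and the cover is an snc pair. This quotient structure and the nefness of $A$ are preserved by normalized base change. We make such a base change so that the special fiber is reduced.

It remains to consider a point on a single component $E$. There $(\cS,E)$ is plt, and $E$ and $K_{\cS}$ are Cartier, so that $\cS$ is a smoothing of a Du Val singularity. The Milnor fiber has a negative definite intersection form. But it is an open subset of a smooth fiber of $\cB$, hence of $\C^2$, so this form is zero. Thus $E$ is smooth at the point.
\end{proof}

\sss\label{sss:complex} Let $\Theta$ be the fiber of $h$ over the closed point. We call a component of $\cS_k$ \emph{compact} if it lies in $\Theta$. The form $\omega_{\cB}=dz\wedge dw$ is a section of $A$, with divisor
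$$\mathrm{div}(\omega_{\cB})=H+\sum_Ee\,\nu(E)\,E,\qquad\nu(E)\geq0.$$
The weight of $\omega_{\cB}$ defines a piecewise affine function $\nu$ on the skeleton, with value $\nu(E)$ at the vertex $E$. The strict transform of $\cB_k$ has weight $0$. The weights of the other non-compact components are root weights of curves through $y$. We set
$$\cC=\Omega^\bullet_{\cS/R(e)}(\log D)\big(-\mathrm{div}(\omega_{\cB})\big),\qquad\cC_0=\cC/\varpi\cC.$$
The terms of $\cC$ are isomorphic to $A^{-1}$, the logarithmic tangent bundle, and $\cO\cdot\omega_{\cB}$. The complex $\cC[1/t]$ consists of the forms on the generic fiber that restrict to zero on $\Delta$.

For a component $E$, let $D_E=\sum D_i$ be the divisor cut out by the other components of $D$. We call its singular points \emph{corners}. The reduction $\omega_E$ of $t^{-\nu(E)}\omega_{\cB}$ is a rational section of $A|_E=K_E+D_E$, with divisor $\sum\alpha_iD_i$. Dividing by $t^{\nu(E)}$ identifies the restriction of $\cC$ to $E$ with
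$$\cK_E=\Omega_E^\bullet(\log D_E)\Big(-\sum\alpha_iD_i\Big).$$

\subsection{Exact components}
\sss\label{sss:torus} Let $E$ be compact. Since $\cB$ is regular, there is an $h$-ample divisor supported on $\cS_k$. As $\cS_k$ is principal, $D_E$ supports an ample divisor, possibly with negative coefficients. So $\mathrm{Aut}^0(E,D_E)$ is a linear algebraic group. The line bundle $A|_E$ is semi-ample, by abundance for surfaces. Hence $E\setminus D_E$ is not covered by affine lines, and $\mathrm{Aut}^0(E,D_E)$ is a torus.

In particular, a section of $T_E(-\log D_E)$ that vanishes along some $D_i$ is zero. Indeed, it is a semisimple vector field whose linear part at a general point of $D_i$ is nilpotent.

\begin{prop}\label{prop:supports}
We have $\HH^1_\Theta(\cS,\cC_0)=0$.
\end{prop}
\begin{proof}
By local duality, $H^i_\Theta(\cS,A^{-1})$ is dual to $H^{3-i}(\cS,K_{\cS}+A)$. This vanishes for $i<3$ by the Kawamata-Viehweg theorem. Hence $H^1_\Theta(\cC_0^0)=0$. An element of $H^0_\Theta(\cC_0^1)$ is a logarithmic vector field on $\cS_k$ that vanishes on the non-compact components. It vanishes everywhere by \eqref{sss:torus}, because $\cS_k$ is connected.
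\end{proof}

\begin{prop}\label{prop:exact}
Let $E$ be compact, and assume that the class of $\omega_E$ in $\HH^2(E,\cK_E)$ is zero. Then $\mathrm{Aut}^0(E,D_E)$ has a one-parameter subgroup $\xi$ that commutes with the Galois stabilizer of $E$ and acts on $\omega_E$ with non-zero weight.
\end{prop}
\begin{proof}
Suppose that $\alpha_i=0$. Then the residue of $\omega_E$ along $D_i$ is exact in the corresponding two-term complex. So $D_i$ has a logarithmic vector field that does not kill this residue. It follows that $D_i$ is rational and that the nef line bundle $A|_{D_i}$ is trivial. In particular, $H^1(D_i,A^{-1})=0$.

We claim that $d\colon H^1(E,\cK_E^0)\to H^1(E,\cK^1_E)$ is injective. Let $\gamma$ be in the kernel. The residue of $d\gamma$ along $D_i$ is $\alpha_i\gamma|_{D_i}$. Together with the first paragraph, this shows that $\gamma$ restricts to zero on every $D_i$. Let $E'\to E$ be the cyclic cover defined by a general section of a sufficiently divisible power of $A|_E$. It is a smooth projective orbifold, the preimages of the $D_i$ are smooth, and $H^1(E,A^{-1})$ is a direct summand of $H^1(E',\cO)$. The class $\gamma\wedge\overline{\gamma}$ has degree zero on the preimage of each $D_i$, and hence on an ample divisor. By the Hodge-Riemann relations, $\gamma=0$.

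In the Hodge spectral sequence of $\cK_E$, the section $\omega_E$ must therefore be the differential of a global section of $\cK^1_E$. This means that a logarithmic vector field has Lie derivative $\omega_E$ on $\omega_E$. So the torus $\mathrm{Aut}^0(E,D_E)$ acts on $\omega_E$ through a non-trivial character. The stabilizer of $E$ fixes this character, and we obtain $\xi$ by averaging a cocharacter.
\end{proof}

\subsection{Cancellation of poles}
\begin{prop}\label{prop:cancel}
Let $s\in\Q$. Assume that every component $E$ of $\cS_k$ of weight $s$ is compact and that $\omega_E$ is exact in $\cK_E$. Then the contribution of the Galois orbit of $y$ is regular at $s$.
\end{prop}
\begin{proof}
We may assume that $y$ is fixed. We use the charts of \eqref{sss:skeleton} for $(\cS,\omega_{\cB})$, restricted to $\Theta$.

\emph{Step 1: the skeleton near a vertex of weight $s$.} Let $E$ be such a vertex, and let $\xi$ be given by Proposition \ref{prop:exact}. Replacing $\xi$ by a multiple, we may lift it to the orbifold charts. At a fixed point, choose eigencoordinates that include equations of the branches of $D_E$. The weight of $\xi$ on $A$ is the sum of the weights of the other coordinates. So it is non-negative at the source of the action and non-positive at the sink. Since $A$ is nef, it does not decrease along orbits from the source to the sink. Hence it is zero at all fixed points.

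But $\omega_E$ has non-zero weight. Therefore every fixed point lies on a branch of $D_E$ whose equation has non-zero weight. If the point is not a corner, this branch is fixed pointwise. Thus the source and the sink are components or corners of $D_E$. The other components of $D_E$ are orbit closures, arranged in chains from the source to the sink, and the remaining fixed points are the corners of these chains.

A neighbourhood of $E$ in the skeleton is a cone over the dual graph of $D_E$. The weights of $\xi$ at the source and those of $\xi^{-1}$ at the sink define two rays in this cone. We call their union the \emph{axis} at $E$. Every orbit in $E\setminus D_E$ runs from the open stratum of the source to that of the sink. Taking leading terms along the orbits identifies $E\setminus D_E$ with $M_O$ for both of these strata $O$. So a short segment of the axis around $E$ is a cell, with torus $\xi$, and $\nu$ is affine and non-constant on it.

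Next, consider a curve in one of the chains. Its normal bundle in $E$ is a toric orbifold. Taking leading terms identifies its dense orbit with $M_O$ for the curve and for both of its corners. These identifications respect the torus actions, the subgroup $\xi$, the Galois action and the leading terms of $P$ and $\omega_{\cB}$. They unfold the cones along the chain into a half-plane bounded by the axis. The functions $\nu$ and $v(P)$ are affine on this half-plane. The Galois stabilizer is constant on it, because an element that commutes with $\xi$ cannot reverse a chain. So open polytopes in the half-plane are cells.

\emph{Step 2: cells without vertices of weight $s$.} By Step 1, $\nu$ is not identically $s$ on any two-dimensional face. The level set $\nu=s$ is thus a finite graph. Mark on it the vertices of the skeleton and the points where it crosses an edge. Through each marked point there is a segment transversal to the level set: the axis, or the edge itself. For small $\varepsilon$, these segments are disjoint in the strip $|\nu-s|<\varepsilon$.

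Each half-plane of Step 1 contains exactly one ray on which $\nu=s$. So the segments cut the strip into open trapezoids, one for each edge of the graph. The trapezoids and the segments are cells, and their vertices have weight $s\pm\varepsilon$. Outside the strip we keep the faces of the skeleton, cut at the levels $s\pm\varepsilon$. Finally, we truncate the unbounded faces at $v(P)=N$, for a large integer $N$. The new vertices have weight larger than $s$. We have obtained a Galois stable decomposition into cells, none of which has a vertex of weight $s$.

The locus $v(P)\geq N$ is covered by cells indexed by the level set $v(P)=N$. Their charts are defined as in \eqref{sss:skeleton}, except that the coordinate $u_i$ attached to $H$ is allowed to vanish. On them, $P/t^N$ is a smooth function, and it splits off a factor $\A^1$ from the reduction.

\emph{Step 3: passing to $X$.} The form $\omega$ is a unit times $(dx_1\wedge dx_2/dq)\wedge\omega_{\cB}$. Over the chart at $p$, put $n(p)=\min(v(P),N)$ and $j=\min v(x_i)$. For $0<j<n(p)/2$, the substitution $x=t^jx'$ gives a chart whose reduction is the product of the reduction at $p$ with $\{q=0\}\setminus\{0\}$. The remaining points form the chart $q(x')=P/t^{n(p)}$. All these charts have weight $\nu(p)$. Over each cell of Step 2 they form two cells, whose vertices lie over its vertices. Lemma \ref{lem:cell} now gives the result.
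\end{proof}

\section{Proof of the Monodromy Property}\label{sec:main}

\subsection{Statement of the results}
\sss Let $\Sigma_1$ be an irreducible curve in $\Sigma$ such that $\cY$ is regular at its generic point. A \emph{base point} on $\Sigma_1$ is a singular point of $\cY$ at which $\cY_k$ is formally the product of a Du Val singularity and a smooth curve.

\begin{theorem}\label{thm:main}
Let $X$ be a Calabi-Yau threefold over $K$ with a cDV model $(\cY,\Sigma)$. Assume that each connected component of $\Sigma$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] all of its points are of type $cA$, and each rational curve in it has at least two base points;
\item[(b)] $\cY$ is equisingular at all of its points.
\end{enumerate}
Let $I$ be the set of exponents of a volume form $\omega$ on $X$. Then $Z_{X,\omega}(T)$ lies in $\mathcal{R}_I$. In particular, $X$ satisfies the Monodromy Property, with eigenvalues on $H^3(X\times_KK^a,\Q)$.
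\end{theorem}

Lemma \ref{lem:polarized} and Theorem \ref{thm:good} give the following consequences.

\begin{cor}\label{cor:polarized}
Let $L$ be an ample line bundle on $X$. Assume that $(X,L)$ extends to a flat polarized family over some $R(d)$ whose special fiber is normal, has only $cA$ singularities, and has no rational curve in its singular locus. Then the conclusions of Theorem \ref{thm:main} hold.
\end{cor}

\begin{cor}\label{cor:good}
Assume that $h^{0,1}(X)=0$ and that $X(d)$ has a smooth projective model for some $d$, to which the Galois action need not extend. Then the conclusions of Theorem \ref{thm:main} hold.
\end{cor}

\subsection{Primitives along the singular curves}
\sss\label{sss:global} We fix a rational number $s>0$ that is not an exponent, and take $e$ with $es\in\Z$. Let $\Sigma'$ be the union of the components of type (a), and let $\Sigma_0\subset\Sigma'$ be the finite set of points where $\cY$ is not equisingular. Choose an affine open subscheme $U$ of $\cY$ that contains $\Sigma_0$ and the generic points of $\Sigma'$, and a primitive $\eta$ as in \eqref{eq:primitive} on its generic fiber.

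Let $z,w$ be general regular functions on $U$. The fibers of $(z,w)$ have nodes at the points of $\Sigma_0$ and at general points of $\Sigma'$, and $w$ is non-constant on each curve in $\Sigma'$. At $y\in\Sigma_0$ we obtain an equation $x_1x_2=P(z,w)$.

The resulting pair $(\cB,\Delta)$ is isomorphic over $R(d)$ to the equivariant pair in \eqref{sss:split}. To see this, fix an equation of $\cY$, and join the two projections by a path of projections centered at $y$ with nodal central fiber. Let $P_\lambda$ be the critical value of the equation on the fibers. By the chain rule, $\partial_\lambda P_\lambda$ is the derivative of $P_\lambda$ along a relative vector field that vanishes at the closed point, and its flow gives the isomorphism. So we may use the model $\cS$ and the complex $\cC$ of Section \ref{sec:cA} with the projection $(z,w)$.

\sss We integrate forms over the vanishing circles of the fibers of $(z,w)$. In coordinates, this takes the coefficient of $\dlog x_1$ in the part of degree zero for the grading with $\deg x_1=1$ and $\deg x_2=-1$. It is a map of absolute de Rham complexes, with values in the forms that restrict to zero on $\Delta$. It does not depend on $x_1,x_2$, up to sign, and it sends $\omega$ to $u\,\omega_{\cB}$ for a unit $u$. Thus, at each $y\in\Sigma_0$, the primitive $\eta$ gives a $1$-cochain $\eta_y$ with
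$$d\eta_y=u\,\omega_{\cB}\quad\text{in }(\cC[1/t]/\varpi\cC)_{(s)}.$$
The same construction applies at the generic point of each curve $\Sigma_1\subset\Sigma'$. It is compatible with the $\eta_y$ along the branches of $\Sigma_1$, since all these cochains come from $\eta$.

\sss\label{sss:clusters} We describe the cochain at the generic point of $\Sigma_1$. Let $C'$ be a smooth projective Galois cover of $\Sigma_1$, with function field $\kappa$, over which the equation takes the form \eqref{eq:typeA} with $z_i\in\kappa[\![\varpi]\!]$. A \emph{cluster} $c$ is the set of the $z_i$ in a disc spanned by two of them. Its \emph{weight} $\rho_c$ is the least valuation of a difference of its elements. Its \emph{children} are the classes for the relation $v(z_i-z_j)>\rho_c$. Let $V_c$ be the space of complex functions on $c$ that are constant on each child and have sum zero. We extend them by zero to all the $z_i$. The space of functions on the $z_i$, modulo constants, is $\bigoplus_cV_c$.

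Integration in $z$ between the points $z_i$ identifies the direct image of $\cC$ with the de Rham complex, in the direction of $C'$, of the lattice
$$\bigoplus_ct^{\rho_c}V_c\otimes\kappa[\![\varpi]\!].$$
This is checked modulo $\varpi$: the component of the stable model attached to $c$ has weight $\rho_c$, and it contributes the cohomology of $\A^1$ relative to the children, which is $V_c$ in degree one. Localization at $\theta=s$ retains only the coefficient of $t^s$. So our cochain gives elements $f_c\in V_c\otimes\kappa$ for the clusters with $\rho_c\geq s$. For $z_i,z_j$ in different children of $c$, put $f_{ij}=f_c(z_i)-f_c(z_j)$. Then
\begin{equation}\label{eq:df}
df_{ij}=\varphi_{ij}\ \text{ if }\rho_c=s,\qquad df_{ij}=0\ \text{ if }\rho_c>s.
\end{equation}

Let $C_c$ be the quotient of $C'$ by the stabilizer of $c$. We view $\varphi_{ij}$ as a rational section of the pullback of $\Omega^1_{C_c}$ to $C'$. Its order at a point is thus that of $\varphi_{ij}/d\tau$, where $\tau$ is a local parameter on $C_c$; we normalize orders so that $\tau$ has order $1$. By \eqref{sss:rootform}, all zeros and poles of $\varphi_{ij}$ lie over $\Sigma_0$.

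\begin{lemma}\label{lem:local}
Consider a point of $C'$ over $y\in\Sigma_0$ where $\varphi_{ij}$ has order $a\geq0$, and let $F$ be the corresponding component of $\cS_k$ attached to $c$. Assume that $f_{ij}$ is the period, between the two children, of a $1$-cochain of $\cK_F$ whose coboundary is a multiple of $\omega_F$. Then $f_{ij}$ vanishes at the point, except possibly in the following case: $a=0$, and the disc spanned by the two children corresponds to a curve in $F$ that is not contained in $D_F$.
\end{lemma}
\begin{proof}
The surface $F$ is ruled over $\Spec k[\![\tau]\!]$. The horizontal part of $D_F$ consists of the children, where $\alpha>0$, and a section at infinity. Choose a fiber coordinate $z'$ with $\omega_F=dz'\wedge d\tau$. Over the algebraic closure of $k(\!(\tau)\!)$, vertical curves correspond to discs $v(z'-z'_0)\geq r$ in the line. If the curve has multiplicity $n$, then $\omega_F$ has logarithmic order $\alpha=n(1+r)$ along it. Curves outside $D_F$ have $\alpha=1$. The two children span a disc $\mathbb{D}$ with $r=a$. So, outside the exceptional case, each vertical curve whose disc lies in $\mathbb{D}$ is a component of $D_F$ with $\alpha>0$. We call such components, and the children, \emph{positive}.

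Blowing up corners, we may assume that no vertical curve outside $D_F$ passes through a corner. We claim that every point of $\mathbb{D}$ specializes to a point that lies on a positive component and on no other kind of component of $D_F$. This is clear unless it specializes to the same closed point $Q$ as the Gauss point of $\mathbb{D}$. Following the path from the Gauss point to one of the children, we see that $Q$ lies on a positive component. Moreover, $Q$ is not a corner. Indeed, the points that specialize to a corner form annuli without horizontal points of $D_F$, or discs with one such point. These cannot contain the Gauss point of $\mathbb{D}$, at which the paths to the two children and to infinity separate. This proves the claim.

Now pull back the cochain to a regular model of $\mathbb{D}$, over a ramified base, that maps to $F$. By the claim, it consists of regular forms that restrict to zero on the two sections and on every component of the closed fiber. Its period is therefore regular, and zero at $\tau=0$.
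\end{proof}

\begin{lemma}\label{lem:vector}
Assume that $f_{ij}\neq0$ and that $f_{ij}$ vanishes at every zero of $\varphi_{ij}$. Then $\rho_c>s$, and $\varphi_{ij}$ has neither zeros nor poles.
\end{lemma}
\begin{proof}
By \eqref{eq:df} and the assumption, $f_{ij}/\varphi_{ij}$ is a regular section of the pullback of $T_{C_c}$. If $df_{ij}=\varphi_{ij}$, it has order $1$ at each zero of $\varphi_{ij}$ and at each pole of $f_{ij}$. If $C_c$ has positive genus, such a section has no zeros. So $f_{ij}$ is constant, and the assertions follow.

If $C_c$ is rational, then $\Sigma_1$ has two base points. At each of them the equation is $x_1x_2=z^n+t^{1/d}G$, where the restriction of $G$ to $\Sigma_1$ is non-zero and vanishes at the point. So there is only one cluster, $C_c$ is the normalization of $\Sigma_1$, and $\varphi_{ij}$ vanishes everywhere over both base points. Then $f_{ij}$ is non-constant. Thus $f_{ij}/\varphi_{ij}$ vanishes to order $1$ over two points of $C_c$, and also at a pole of $f_{ij}$. This is impossible, since $T_{C_c}$ has degree $2$.
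\end{proof}

\begin{prop}\label{prop:integral}
No cluster has weight $s$. For every $y\in\Sigma_0$, the class of $u\,\omega_{\cB}$ in $\HH^2(\cS,(\cC_0)_{(s)})$ is zero.
\end{prop}
\begin{proof}
\emph{Step 1: the pole of $\eta_y$ is determined by the $f_c$.} Let $\rho\geq s$, and suppose that $f_c=0$ whenever $\rho_c>\rho$. We claim that, up to a coboundary, $\eta_y$ is a cochain of $(t^{s-\rho}\cC/\varpi\cC)_{(s)}$. Suppose that it is a cochain of $(t^{s-\rho'}\cC/\varpi\cC)_{(s)}$ with $\rho'>\rho$. Its leading coefficient is a class in $\HH^1(\cS,(\cC_0)_{(\rho')})$. Off $\Theta$, this complex is supported on the components attached to the clusters of weight $\rho'$, and the class is given there by the $f_c$. So it vanishes off $\Theta$, and it is zero by Proposition \ref{prop:supports}. The claim follows by descending induction on $\rho'$.

\emph{Step 2: the largest weight with $f_c\neq0$.} Suppose that some $f_c$ is non-zero, and choose $c$ with $\rho=\rho_c$ maximal. By Step 1 and \eqref{sss:theta}, the leading coefficient of $\eta_y$ restricts to a cochain of $\cK_F$ on every component $F$ attached to a conjugate of $c$. So Lemma \ref{lem:local} applies at all points over $\Sigma_0$, and each $f_{ij}$ vanishes at the zeros of $\varphi_{ij}$. By Lemma \ref{lem:vector}, we have $\rho_c>s$. The $f_{ij}$ are constant, and $\varphi_{ij}$ has order zero everywhere if $f_{ij}\neq0$.

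We show that $f_c$ can be removed. Let $F$ be as above. For two children with $f_{ij}\neq0$, we are in the exceptional case of Lemma \ref{lem:local}. Every other child differs in value from one of these two, so all children lie in the disc that they span. This disc corresponds to a curve outside $D_F$, and the fiber of $F$ is a tree of smooth rational curves. Hence the parts of $D_F$ in the various residue classes of the disc are disjoint from each other and from the part outside the disc. By Lemma \ref{lem:local}, $f_c$ is constant on each residue class. We obtain a locally constant function on the link of $F$ in the skeleton, which we take to be zero on the outer part.

The skeleton has no first rational cohomology. Indeed, with $\Q_\ell$-coefficients this cohomology embeds in $H^1(\cS_k,\Q_\ell)=H^1(\cS,\Q_\ell)$, which vanishes by purity on $\cB$. So our function extends to a locally constant function on the complement of the vertex $F$. In particular, it defines a locally constant function on the generic fiber of $\Delta$. This function agrees with $f_c$ on the sheets in the clusters attached to $F$. It is zero on all other sheets over all branches of $\Delta_k$, since these are joined to the strict transform of $\cB_k$ by paths that avoid $F$.

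A locally constant function on the generic fiber of $\Delta$ defines a class in $\HH^1(\cC[1/t])$ that is killed by $\theta$. Subtract $t^s$ times this class from $\eta_y$, for all $y$ and $F$. This does not change $d\eta_y$. The new cochains are compatible with the collection in which $f_c$ and its conjugates are replaced by zero, and the other elements are unchanged.

\emph{Step 3: conclusion.} Repeating Step 2, we reduce to the case where all $f_c$ vanish. Then no cluster has weight $s$, by \eqref{eq:df}. By Step 1 with $\rho=s$, we can take $\eta_y$ to be a cochain of $(\cC_0)_{(s)}$.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:algebra} and Proposition \ref{prop:exponents}, it is enough to show that $Z_{X,\omega}(T)$ is regular at each rational number $s$ that is not an exponent. With our normalization, $s\neq0$. We consider the contributions of three subsets of $\cY_k$.

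On $\cY_k\setminus\Sigma$, equivariant toroidal blow-ups and a normalized base change produce an orbifold snc pair on which $\omega$ generates the logarithmic canonical bundle. All of its cells have weight $0$, so Lemma \ref{lem:cell} applies.

On $\Sigma\setminus\Sigma_0$ the model is equisingular. The number $s$ is not a root weight, by Proposition \ref{prop:equiperiods} on the components of type (b) and by Proposition \ref{prop:integral} on those of type (a). So Proposition \ref{prop:equipoles} applies.

Finally, let $y\in\Sigma_0$, and let $E$ be a component of $\cS_k$ of weight $s$. Then $s>0$, and $E$ is compact by Proposition \ref{prop:integral}. Restricting the class in that proposition to $E$ and using \eqref{sss:theta}, we find that $u(y)\,\omega_E$ is exact in $\cK_E$. So Proposition \ref{prop:cancel} applies.
\end{proof}

\begin{remark}
The hypothesis on rational curves is used only in Lemma \ref{lem:vector}, and only for clusters of weight at least $s$. Without it, the proof still shows that a pole $-s$ comes from an exponent whenever $s-s_0$ exceeds all root weights along the offending curves.
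\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Good reduction without an equivariant Kulikov model}
\begin{example}\label{ex:good}
Let $\cY\subset\PP^3_R\times\PP^2_R$ be defined by $x_0x_1=x_2^2+tx_3^2$ and by a general complex form of bidegree $(2,3)$. Its generic fiber $X$ is a Calabi-Yau threefold with $h^{0,1}=0$. Over $R(2)$ the family of quadrics has two projective simultaneous resolutions, which the Galois group interchanges. Each of them gives a smooth projective model of $X(2)$, so Corollary \ref{cor:good} applies.

Here $\Sigma$ is a plane cubic, along which $\cY$ is equisingular of type $A_1$ with root weight $1/2$. Let $\omega$ generate $\omega_{\cY/R}$, and let $m$ be odd. In the proof of Proposition \ref{prop:equipoles}, $\sigma^m$ has no fixed points on the chart of weight $1/2$. Forgetting the $\widehat{\mu}$-action, we obtain
$$\int_{X(m)}|\omega|=[\cY_k\setminus\Sigma]+[\Sigma](\LL^2-1)\sum_{0<j<m/2}\LL^{-j}.$$
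The Poincar\'e polynomials of these classes do not form a quasi-polynomial in $m$. So $0$ is not the only pole, and the poles are $0$ and $-1/2$. By \cite[5.3.2]{HN}, $X$ has no equivariant Kulikov model over any extension of $K$. By Theorem \ref{thm:main}, $-1$ is a monodromy eigenvalue on $H^3$.
\end{example}

\subsection{Complete intersections}
\begin{example}
Let $Y_0\subset\PP^5$ be the intersection of a quadric of rank three with a general quartic. It has $A_1$ singularities along a curve of genus three. By Corollary \ref{cor:polarized}, every smoothing of $Y_0$ in $\PP^5_R$ satisfies the Monodromy Property. This includes the smoothings whose total space is singular along the whole curve, or has arbitrarily degenerate points on it.
\end{example}

\begin{example}
Let $\{F=0\}\subset\PP^4$ be any normal quintic with $cA$ singularities, and let $G$ be a general quintic form. The model $F+tG=0$ is regular at the generic point of each curve in the singular locus. On a curve of degree $n$ it has $5n$ base points. So Theorem \ref{thm:main} applies, whether or not these curves are rational, and the general pencil through any such quintic satisfies the Monodromy Property.
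\end{example}

\begin{thebibliography}{KaMo}

\bibitem[BSZ]{BSZ} N.~Budur, Q.~Shi and H.~Zuo. The monodromy conjecture for remarkable poles. arXiv:2611.30999.

\bibitem[DDP]{DDP} D.-E.~Diaconescu, R.~Donagi and T.~Pantev. Intermediate Jacobians and ADE Hitchin systems. \emph{Math. Res. Lett.} 14 (2007).

\bibitem[Ed]{Ed} B.~Edixhoven. N\'eron models and tame ramification. \emph{Compositio Math.} 81 (1992).

\bibitem[HN]{HN} L.H.~Halle and J.~Nicaise. Motivic zeta functions of degenerating Calabi-Yau varieties. \emph{Math. Ann.} 370 (2018). arXiv:1701.09155.

\bibitem[Ha]{Ha} A.~Hartmann. Equivariant motivic integration on formal schemes and the motivic zeta function. arXiv:1511.08656.

\bibitem[Ja]{Ja} A.~Jaspers. The monodromy property for K3 surfaces allowing a triple-point-free model. PhD thesis, KU Leuven. arXiv:1706.07086.

\bibitem[KaMo]{KaMo} S.~Katz and D.R.~Morrison. Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups. \emph{J. Algebraic Geom.} 1 (1992).

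\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties.} Cambridge University Press, 1998.

\bibitem[Lo]{Lo} F.~Loeser. Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein. \emph{Amer. J. Math.} 110 (1988).

\bibitem[Lu]{Lu} L.~Lunardon. Multiple poles of the motivic zeta functions and the monodromy property. PhD thesis, Imperial College London.

\bibitem[LN]{LN} L.~Lunardon and J.~Nicaise. Birational invariance of motivic zeta functions of $K$-trivial varieties, and obstructions to smooth fillings. arXiv:2401.17772.

\bibitem[LM]{LM} S.~Lyu and T.~Murayama. The relative minimal model program for excellent algebraic spaces and analytic spaces in equal characteristic zero. arXiv:2209.08732.

\bibitem[Ov]{Ov} O.~Overkamp. Degeneration of Kummer surfaces. \emph{Math. Proc. Cambridge Philos. Soc.} 171 (2021).

\bibitem[Pa]{Pa} L.~Pagano. Motivic zeta function of the Hilbert schemes of points on a surface. arXiv:2012.07026.

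\bibitem[Pr]{Pr} Yu.~Prokhorov. Equivariant minimal model program. \emph{Russian Math. Surveys} 76 (2021).

\bibitem[Sl]{Sl} P.~Slodowy. \emph{Simple singularities and simple algebraic groups.} Lecture Notes in Mathematics 815, Springer, 1980.

\bibitem[Sz]{Sz} B.~Szendr\H{o}i. Artin group actions on derived categories of threefolds. \emph{J. Reine Angew. Math.} 572 (2004).

\bibitem[Ve]{Ve} W.~Veys. Vanishing of principal value integrals on surfaces. \emph{J. Reine Angew. Math.} 598 (2006).

\bibitem[Wi]{Wi} P.M.H.~Wilson. The K\"ahler cone on Calabi-Yau threefolds. \emph{Invent. Math.} 107 (1992); erratum, \emph{ibid.} 114 (1993).

\bibitem[W{\l}]{Wl} J.~W{\l}odarczyk. Functorial resolution except for toroidal locus. Toroidal compactification. \emph{Adv. Math.} 407 (2022).

\end{thebibliography}
\end{document}
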